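\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\orb}{\mathcal O}
\newcommand{\cell}{\mathcal C}
\newcommand{\reg}{\bar{\mathcal C}}
\newcommand{\af}{\mathbf a}
\newcommand{\ee}{\mathbf e}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fW}{{}^fW}
\newcommand{\sz}[1]{\|#1\|}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[The shortest point of a canonical cell]{The shortest point of a canonical cell\\ in the exceptional types}
\author{Claude}
\date{Autonomous unpublished manuscript}

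\begin{document}

\begin{abstract}
We prove the conjecture of Gunnells and Sommers on minimal points of canonical left Kazhdan--Lusztig cells for all groups of exceptional type. The region determined by such a cell has a unique shortest point, and this point is the infinitesimal character of the canonical quantization of the corresponding nilpotent orbit. In arbitrary type we prove the same for a class of orbits that contains every even orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group with affine Weyl group $W_a$, and let $\Lg$ be the Lie algebra of dual type. Lusztig \cite{L4} attached a two-sided Kazhdan--Lusztig cell of $W_a$ to each nilpotent orbit $\orb$ in $\Lg$. This cell contains a canonical left cell \cite{LX}, whose closed alcoves form a region $\reg_\orb$ in the dominant Weyl chamber. These regions cover the chamber. We know of no uniform description of them.

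A point $\lambda$ of the chamber is also an infinitesimal character for $U(\Lg)$, and so it determines a maximal ideal $J(\lambda)$. Gunnells and Sommers showed that in type $A$ the shortest point of $\reg_\orb$ is half the Dynkin element of the dual orbit. After inspecting the cells in types $B_2$ and $G_2$, they proposed the following \cite[\S5]{GS}.

\begin{conj}
The region $\reg_\orb$ has a unique point $\lambda$ of minimal length. The ideal $J(\lambda)$ is completely prime, and its associated variety is $\bar\orb$.
\end{conj}

In this paper we prove the conjecture for all $157$ nilpotent orbits of exceptional type, and we identify $\lambda$. It is the infinitesimal character $\gamma_\orb$ of the canonical quantization of $\C[\orb]$, defined by Losev, Mason-Brown and Matvieievskyi \cite{LMM}. In the classical types we prove the conjecture for the orbits that we call balanced, which include the even ones. The unbalanced orbits of types $B$, $C$, $D$ are not treated here.

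The proof does not require knowing the cells. Let $d$ be the distinguished involution of the canonical cell, and put $m=\frac12d(0)$. Since $C_d$ occurs in $C_wC_{w^{-1}}$ for every $w$ in the cell, the triangle inequality shows that no point of $\reg_\orb$ is shorter than $m$. For most orbits $m=\gamma_\orb$, and this is enough. For the others we use the degree of the coefficient of $C_d$. The hard Lefschetz theorem converts that degree into a distance, and this gives a sharper inequality at the vertices of $\reg_\orb$, valid in all types.

The weight $d(0)$ was studied by Chmutova and Ostrik \cite{CO}, who computed it for the orbits birationally induced from zero. Its relation to Dynkin elements is the subject of \cite{AS}. Wong \cite{W} computed such weights in the classical types from character formulas for unipotent representations, and we use the same device. Minimality properties of unipotent infinitesimal characters go back to Barbasch and Vogan \cite{BV}. The closest result to ours is that of Mason-Brown, Matvieievskyi and Yu \cite{MMY}, who minimize length among infinitesimal characters with a given dual-group invariant. Their sets do not involve the cell regions, and we need their theorem for some of the unbalanced orbits.

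The main theorem is stated in section 2. In section 3 we prove it for balanced orbits and list the exceptional orbits that remain. Section 4 contains the inequality at the vertices, and section 5 applies it to the remaining orbits. The last section gives consequences for primitive ideals.

\section{Main Theorem}

Let $\Phi$ be the root system of $G$, let $W$ be its Weyl group, and let $Q$ be the coroot lattice. Put $V=Q\otimes\mathbf R$, with the invariant inner product for which short coroots have squared length $2$. We regard the coroots as the roots of $\Lg$, and we take ${}^LG$ to be adjoint.

The group $W_a=W\ltimes Q$ acts on $V$. Let $A$ be the fundamental alcove, $\alpha_0,\dots,\alpha_n$ the simple affine roots, and $k_i$ the integers with $\sum k_i\alpha_i=1$. Let $p_0=0,p_1,\dots,p_n$ be the vertices of $A$, numbered as in Bourbaki. For $x\in V$ we write $x_A$ for the unique point of $\bar A\cap W_ax$, and $\Phi_x$ for the set of roots that are integral on $x$.

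Let $\fW$ be the set of $w\in W_a$ that are shortest in $Ww$; equivalently, $wA$ is dominant. Fix a nilpotent orbit $\orb$ in $\Lg$, and let $\cell$ be the intersection of $\fW$ with the two-sided cell of $\orb$. This is a right cell, and its inverse is the canonical left cell. The region of \cite{GS} is
\[
\reg=\reg_\orb=\bigcup_{w\in\cell}w\bar A .
\]
Lusztig's function $\af$ takes the value $a=\dim\mathcal B_e$ on $\cell$, where $e\in\orb$. Let $d$ be the distinguished involution in $\cell$, and define the dominant vector
\[
m=\tfrac12\,d(0).
\]

We now recall what we need about $\gamma=\gamma_\orb$ from \cite{Lo,LMM,MM}. The orbit $\orb$ is birationally induced from a birationally rigid orbit $\orb_L$ of a Levi subalgebra $\mathfrak l$. The infinitesimal character of the canonical quantization of $\C[\orb]$ is that of $\C[\orb_L]$, and it lies in the real span of the roots of $\mathfrak l$. We let $\gamma$ be its dominant representative. Any other filtered quantization of $\C[\orb]$ has an infinitesimal character obtained from this one by adding an element of $\mathfrak z(\mathfrak l)^*$. The kernel of the map from $U(\Lg)$ to the canonical quantization is completely prime, has associated variety $\bar\orb$, and is maximal \cite[Theorem 5.0.1]{MM}. It is therefore $J(\gamma)$.

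\begin{defn}
The orbit $\orb$ is \textbf{balanced} if $m=\gamma$. In general we put $t=\sz\gamma^2-\sz m^2$.
\end{defn}

Every orbit birationally induced from zero is balanced, since for these $2m$ and $2\gamma$ are both conjugate to $2\rho_{\mathfrak l}$ \cite[\S3.1]{CO}. This includes all even orbits and all orbits of type $A$. Section 3 gives further examples.

\begin{thm}\label{main}
Suppose that $G$ is of exceptional type, or that $\orb$ is balanced. Then $\gamma$ is the unique point of minimal length in $\reg$. Moreover, every $x\in\reg$ satisfies
\[
\sz x^2\ \ge\ \sz\gamma^2+\sz{x_A-\gamma_A}^2 .
\]
In particular the conjecture holds for $\orb$.
\end{thm}

\section{Proof for balanced orbits}

We use the Hecke algebra $H$ of $W_a$ over $\Z[v^{\pm1}]$, with the conventions and the properties P1--P15 of \cite{L}. Thus $C_w\in T_w+\sum_{y<w}v^{-1}\Z[v^{-1}]T_y$ and $C_xC_y=\sum h_{x,y,z}C_z$. We have $\deg h_{x,y,z}\le\af(z)$, and
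\begin{equation}\label{deg}
\deg h_{w,w^{-1},d}=a\qquad(w\in\cell).
\end{equation}

Two standard facts will be used throughout. First, if $y\le w$ and $p\in\bar A$, then $yp$ lies in the convex hull of $Wwp$. Hence
\begin{equation}\label{bruhat}
\sz{yp}\le\sz{wp},\quad\text{with equality only if }yp\in Wwp.
\end{equation}
Second, $\sz{x-x'}\ge\sz{x_A-x'_A}$ for all $x,x'\in V$. If equality holds and $x\in\bar A$, then $x'$ is conjugate to $x'_A$ under the stabilizer of $x$.

Define
\[
\ell(x)=\sz x^2-\sz m^2-\sz{x_A-m_A}^2 .
\]
This function is affine on each closed alcove. For balanced orbits, Theorem \ref{main} is a consequence of the following two propositions, which hold for all $G$ and $\orb$.

\begin{prop}\label{lower}
We have $\ell(x)\ge0$ for all $x\in\reg$. If $\sz x=\sz m$, then $x=m$.
\end{prop}

\begin{proof}
Write $x=wp$ with $w\in\cell$ and $p\in\bar A$. By \eqref{deg} and the subword property, $d=y_1y_2^{-1}$ for some $y_1,y_2\le w$. Put $q=y_1p$. By \eqref{bruhat}, both $\sz q$ and $\sz{q-2m}=\sz{y_2p}$ are at most $\sz x$. The parallelogram law gives
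\begin{equation}\label{par}
\sz q^2+\sz{q-2m}^2=2\sz m^2+2\sz{q-m}^2\ge2\sz m^2+2\sz{q_A-m_A}^2 ,
\end{equation}
so $\ell(x)\ge0$. If $\sz x=\sz m$, then $q=m$ and $q\in Wx$. Since $x$ and $m$ are dominant, $x=m$.
\end{proof}

\begin{prop}\label{upper}
Suppose that some primitive ideal of $U(\Lg)$ has associated variety $\bar\orb$ and infinitesimal character $\lambda\in V$. Then $\reg$ meets the convex hull of $W\lambda$.
\end{prop}

\begin{proof}
Let $N$ be the antispherical right module of $W_a$, with standard basis $N_y$ and Kazhdan--Lusztig basis $\underline N_w$, both indexed by $\fW$ and specialized at $v=1$. Identify $N$ with $\Z[Q]$ by $N_y=\pm e^{-y^{-1}(0)}$, and identify $\Z[Q]$ with the $K$-group of ${}^LB$-equivariant coherent sheaves on ${}^L\mathfrak n$. By Bezrukavnikov's theorem (\cite{B1}, \cite[\S11]{B3}), the sheaves supported in $\bar\orb$ span the same subgroup as the $\underline N_w$ whose orbits lie in $\bar\orb$. This subgroup is a $W_a$-submodule. The choice of sign in the exponent is immaterial, because $-w_0$ fixes every nilpotent orbit.

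The given ideal annihilates a simple module of highest weight $\mu-\rho$ with $\mu\in W\lambda$. After a twist, the associated graded module is an equivariant sheaf on ${}^L\mathfrak n$. Its support lies in $\bar\orb$ and has codimension $a$. Its class $f$ is a combination of the $e^{\nu-\mu}$ with $\nu\in W\lambda$, and $f$ vanishes to order exactly $a$ at the identity of the torus. Classes supported in $\bar\orb\smallsetminus\orb$ vanish to higher order. So the expansion of $f$ involves some $\underline N_w$ with $w\in\cell$, and the same is true of $fz$ for every $z\in W_a$.

Choose $z$ with $\mu=z\lambda_A$. Every $N_y$ occurring in $fz$ has $y\lambda_A\in W\lambda$. By triangularity $w\le y$ for one of these $y$, and then $w\lambda_A$ is the required point.
\end{proof}

If $\orb$ is balanced, Proposition \ref{lower} gives the inequality and the uniqueness in Theorem \ref{main}. Proposition \ref{upper} with $\lambda=\gamma$ then shows that $\gamma\in\reg$.

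It remains to see which orbits of exceptional type are balanced.

\begin{table}[ht]
\small
\[
\begin{array}{llllccl}
\mathfrak l&\orb_L&\Phi_\gamma&a&\sz\gamma^2&t&\text{induced orbits}\\ \hline
G_2&A_1&A_2&3&14/3&1/6&\\
F_4&\tilde A_2+A_1&A_2+A_2&6&26/3&1/6&\\
E_6&2A_2+A_1&A_2+2A_2&9&26/3&1/6&A_5+A_1\subset E_7,\ E_6+A_1\subset E_8\\
E_7&2A_2+A_1&A_2+A_5&18&133/6&1/6&E_6(a_3)+A_1\subset E_8\\
E_8&2A_2+A_1&A_2+E_6&39&248/3&1/6&\\
E_8&A_5+A_1&A_2+A_5+A_1&19&145/6&1/6&\\
C_3&(2,1^4)&A_3&6&35/4&1/4&B_2\subset F_4\\
F_4&A_2+\tilde A_1&A_3+A_1&7&39/4&1/4&\\
D_6&(3,2^4,1)&A_3+A_3&12&55/4&1/4&D_4+A_1\subset E_7,\ D_6\subset E_8\\
D_7&(3,2^4,1^3)&A_3+D_4&18&91/4&1/4&D_6(a_2)\subset E_8\\
E_8&2A_3&A_3+D_5&26&155/4&1/4&\\
E_8&D_5(a_1)+A_2&A_3+D_5&19&95/4&1/4&\\
E_8&A_4+A_3&A_4+A_4&20&124/5&3/10&\\
E_7&4A_1&A_7&28&399/8&3/8&D_4+A_1\subset E_8\\
E_8&2A_2+2A_1&A_8&36&620/9&7/18&\\ \hline
F_4&\tilde A_1&F_4&13&30&1/2&\\
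E_7&A_2+A_1&E_7&25&42&1/2&D_5(a_1)\subset E_8\\
E_8&A_4+A_1&E_7+A_1&26&85/2&1/2&
\end{array}
\]
\caption{The unbalanced orbits. Here $\Phi_\gamma$ is computed in $\mathfrak l$.}\label{tab}
\end{table}

\begin{prop}\label{list}
Every unbalanced orbit of exceptional type appears in Table \ref{tab}, either as a birationally rigid orbit or in the last column. For these orbits, some root is non-integral on $m$.
\end{prop}

\begin{proof}
Write the ${}^LG$-module $\C[\orb]$ as an integral combination of the modules $\Ind_{{}^LT}^{{}^LG}\nu$ with $\nu$ dominant. By results of Bezrukavnikov \cite{B2}, recalled in \cite[\S2.3]{CO}, the longest $\nu$ that occurs is $2m$. Since $\C[\orb]$ is induced from $\C[\orb_L]$ as a module, birational induction preserves $m$ up to conjugacy. It also preserves $\gamma$ and $a$. So we may assume that $\orb$ is birationally rigid in a simple factor of a Levi subalgebra. These orbits and their $\gamma$ are given in \cite[Chapter 8 and Table D.1]{LMM} and \cite{MM}.

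The canonical quantization has multiplicity one along $\orb$ and $J(\gamma)$ is maximal, so the quantization is $U(\Lg)/J(\gamma)$. Expand this bimodule in principal series, as in \cite{BV}:
\[
U(\Lg)/J(\gamma)=\sum_{\mu\in W(\Phi_\gamma)\gamma}c_\mu X(\gamma,\mu).
\]
We take $c$ invariant under the stabilizer of $\gamma$ in $W$; then $c_\gamma=1$. The coefficients depend only on $\Phi_\gamma$ and $\gamma$, and they are multiplicative over the simple factors of $\Phi_\gamma$. The module $X(\gamma,\mu)$ restricts to $\Ind_{{}^LT}^{{}^LG}(\gamma-\mu)$. In each case below, the $\mu$ farthest from $\gamma$ with $c_\mu\ne0$ is unique up to the stabilizer. Hence $2m$ is conjugate to $\gamma-\mu$, and $t=\frac14\sz{\gamma+\mu}^2$. There are three cases.

(a) \emph{The group $A(\orb)$ is trivial and $2\gamma\in Q$.} We claim that $\orb$ is balanced. Since $-w_0$ fixes $\gamma$, we have $-\gamma\in W(\Phi_\gamma)\gamma$. Consider the coherent family $\Theta(\lambda)=\sum c_\mu X(\lambda,\mu)$, for $\lambda\in\gamma+Q$. Its members are supported in $\bar\orb$, and their multiplicity along $\orb$ is a homogeneous polynomial in $\lambda$ \cite{J}. The only simple bimodule annihilated on both sides by $J(\gamma)$ is $\Theta(\gamma)$, because $A(\orb)=1$ \cite[Theorem 6.6.2]{LMM}. Hence $\Theta(-\gamma)=\pm\Theta(\gamma)$. Comparing multiplicities of the trivial representation gives $c_{-\gamma}=\pm1$.

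(b) \emph{The group $A(\orb)$ is nontrivial.} There are ten such orbits. For each of them $2\gamma$ is an even Dynkin element of $\Phi_\gamma$, and \cite[Theorem III]{BV} applies. It expresses $U(\Lg)/J(\gamma)$ as the average, over the elements $s$ of Lusztig's canonical quotient, of virtual modules $R_s=\sum P_s(\mu)X(\gamma,\mu)$. Here $P_s(\gamma)=1$, and $P_s$ is a homogeneous polynomial belonging to a representation $\sigma_s$ of $W(\Phi_\gamma)$. Its degree is the $b$-value of $\sigma_s$. These degrees are as follows (see \cite{S}).
\[
\begin{array}{lll|lll}
C_3&(2^2,1^2)&4,6&E_8&D_4(a_1)+A_1&32,34,36\\
D_6&(3^2,2^2,1^2)&10,12&E_8&A_4+2A_1&24,26\\
D_7&(3^2,2^2,1^4)&16,18&F_4&\tilde A_1&13,16\\
E_7&A_4+A_1&11,13&E_7&A_2+A_1&25,28\\
E_8&A_2+A_1&52,56&E_8&A_4+A_1&26,29
\end{array}
\]
In the first seven cases the degrees have the same parity, so $c_{-\gamma}=\pm1$ and $\orb$ is balanced.

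In the last three cases the simple modules are $X_\pm=\frac12(R_1\pm R_s)$, with $X_+=U(\Lg)/J(\gamma)$. Up to a global sign, $c_{-\mu}$ is the coefficient of $X(\gamma,\mu)$ in $X_-$. Hence $4t$ is the squared length of the lowest $K$-type of $X_-$, which is not trivial. By multiplicativity, the $E_8$ case reduces to the $E_7$ case.

In $F_4$ and $E_7$, the weight $\gamma$ is conjugate to $\rho$ for a subsystem of the roots of $\Lg$ of type $C_4$ or $A_7$, with Weyl group $W'$. The only constituent of $\Ind_{W'}^W\sgn$ with a vector fixed by the stabilizer of $\gamma$ is $\sigma_s$. Therefore $X_+-X_-=\sum_{w\in W'}\sgn(w)X(\gamma,w\gamma)$. The representation whose extremal weights are the short roots occurs in this sum with multiplicity $2-3$ in $F_4$, and $7-7$ in $E_7$. In $E_7$ it is the adjoint representation, which occurs in $X_+$. So in both cases it occurs in $X_-$. Thus $t=1/2$, and $m$ is conjugate to $\gamma-\frac12\alpha^\vee$ for a short coroot $\alpha^\vee$ of the first factor of $\Phi_\gamma$.

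(c) \emph{The remaining orbits.} These are the first fifteen entries of Table \ref{tab}. On the first factor $A_{r-1}$ of $\Phi_\gamma$, the weight $\gamma$ is $\rho+\varpi_1$ for a suitable numbering. On the other factors it is a multiple of $\rho$, with one exception. For $D_5(a_1)+A_2$, the $D_5$ component is $(3,2,1,1,0)$. This is the character attached to the minimal orbit of $D_5$, to which (a) applies. On the regular factors the coefficients are given by Weyl's formula. So the farthest $\mu$ satisfies $\gamma+\mu=\varpi_1-\varpi_{r-1}$, and $t=(r-2)/2r$.

In each unbalanced case, $\frac12(\gamma+\mu)$ takes the value $\frac12$ on a root of $\Phi_\gamma$. This proves the last assertion. The induced orbits are read from \cite{dGE}. We have omitted only $E_8(b_6)$, which is induced from $2A_2+A_1$ in the Levi subalgebra of type $E_6+A_1$. It is even, and hence balanced.
\end{proof}

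\section{A bound at the vertices}

In this section $G$ and $\orb$ are arbitrary.

Let $x$ be dominant, let $W_J$ be the stabilizer of $x_A$, and let $y$ be the shortest element with $x=yx_A$. Conjugation by $y$ identifies $W_J$ with the Weyl group of $\Phi_x$. It identifies the stabilizer of $x$ in $W$ with a standard parabolic subgroup $W_K\subset W_J$. For $u\in W_J$, we have $yu\in\fW$ exactly when $u$ is shortest in $W_Ku$.

\begin{defn}
A two-sided cell $\ee$ of $W_J$ \textbf{occurs at} $x$ if $yu\in\fW$ for some $u\in\ee$. The \textbf{last cell} at $x$ is the one containing $w_Kw_J$, which is the longest such $u$.
\end{defn}

The cell $\ee$ lies in a two-sided cell of $W_a$, whose orbit we denote by $\orb(\ee)$. The Springer representation of $\orb(\ee)$ is obtained from the special representation of $\ee$ by truncated induction \cite{L4}. In particular, $\orb(\ee)$ is special when $x_A$ is a special vertex. If $\ee$ is the last cell at $x$, then $J(x)$ has associated variety $\overline{\orb(\ee)}$ (see \cite[\S3.3]{LMM}).

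\begin{lem}\label{dynkin}
Suppose that $\ee$ occurs at $x$. Let $h$ be the Dynkin element of the special orbit attached to $w_J\ee$ in the subalgebra of $\operatorname{Lie}G$ with root system $\Phi_x$. On each simple factor of $\Phi_x$ we have $\sz x\ge\frac12\sz h$, with equality only if the two components are conjugate.
\end{lem}

\begin{proof}
The orbit lies in the closure of the Richardson orbit for $K$. So it meets the sum of the root spaces with $\alpha\in\Phi_x$ and $\alpha(x)\ge1$. Now apply the second proposition of \cite[\S3]{GS}.
\end{proof}

Put $g_i=\sz{\alpha_i^\vee}^2/k_i$. For $q\in Q$, the simple reflection $s_j$ changes $\sz{q-p_i}^2$ by $\sz{\alpha_j^\vee}^2\alpha_j(q)\alpha_j(p_i)$. It follows that
\begin{equation}\label{cong}
\sz x^2\equiv\sz{p_i}^2\pmod{g_i}\qquad\text{and}\qquad 2\ell(x)\in g_i\Z\qquad(x\in W_ap_i).
\end{equation}
For the second assertion, apply the first to $q$ and $q-2m$ in \eqref{par}, where $q\in W_ap_i$ is nearest to $m$.

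\begin{thm}\label{vertex}
Let $x\in\reg$ with $x_A=p_i$. There are a dominant $x'\in W_ax$ with $\sz{x'}\le\sz x$, and a cell $\ee$ occurring at $x'$, such that $b=\af(\ee)$ satisfies
\[
b\le a\qquad\text{and}\qquad\ell(x)\ge\ell(x')\ge\tfrac12g_i(a-b).
\]
If $b=a$, then $\orb(\ee)=\orb$.

If $\ell(x)=0$, then $x'=x$, $b=a$, $d$ fixes $x$, and $\sz{x-m}=\sz{p_i-m_A}$. In this case $\ee$ agrees with the last cell at $x$ on every simple factor of $\Phi_x$ orthogonal to $x-m$.
\end{thm}

\begin{proof}
Write $p=p_i$ and $x=wp$ with $w\in\cell$. Let $\mathcal G$ be the affine Kac--Moody group of $G$, and let $\mathcal I\subset\mathcal P$ be the Iwahori subgroup and the parahoric subgroup of type $J$. Put $X=\mathcal G/\mathcal I$ and $Z=\mathcal G/\mathcal P\times X$. The convolution map factors as
\[
\mathcal G\times^{\mathcal I}X\longrightarrow\mathcal G\times^{\mathcal P}X=Z\xrightarrow{\ \pi\ }X .
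\]
We will bound the contribution of each map to the degree \eqref{deg}.

\emph{The first map.} The space $Z$ is paved by affine spaces $Z_\tau$. Here $\tau=(y,u,y')$, with $u\in W_J$ and with $y,y'$ shortest in their cosets modulo $W_J$. The stratum $Z_\tau$ is the image of the twisted product of the Schubert cells of $y$ and $uy'^{-1}$. The classes of the complexes $IC_\tau$ form the Kazhdan--Lusztig basis $C_\tau$ of $H\otimes_{H_J}H$.

A second basis is $D_\tau=T_yC_u\otimes T_{y'^{-1}}$. For each $u_0$, the span of the $D_\tau$ with $u\le_{LR}u_0$ is stable under the bar involution. As in Geck's induction of cells \cite{Ge}, it follows that the two transition matrices between these bases have entries in $\Z[v^{-1}]$, and that they lead from $u$ only to elements $u_1\le_{LR}u$. Likewise $C_w$ is a $\Z[v^{-1}]$-combination of the $T_yC_u$. Multiplying out in $H_J$, and using that $\af$ increases downwards, we find
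\[
C_w\otimes C_{w^{-1}}=\sum_\tau f_\tau C_\tau,\qquad\deg f_\tau\le\af(u).
\]

By \eqref{deg} there is a $\tau=(y,u,y')$ with $f_\tau\ne0$ such that $C_d$ occurs in $\pi_*C_\tau$ with a coefficient of degree
\[
s\ge a-\af(u).
\]
Fix such a $\tau$, let $\ee$ be the cell of $u$, and put $x_1=yp$ and $x_2=y'p$. We have $y,y'\le w$, so $\sz{x_1},\sz{x_2}\le\sz x$. We also have $d\le_{LR}u$, so $b\le a$, and $u$ lies in the two-sided cell of $d$ if $b=a$.

If $yu$ had a left descent in $W$, then $IC_\tau$ would be equivariant for the corresponding minimal parahoric subgroup. Then $d$ would have the same descent, which is false. So $yu\in\fW$, and similarly $y'u^{-1}\in\fW$. Thus $x_1$ and $x_2$ are dominant, and $\ee$ occurs at both.

\emph{The second map.} Let $\Sigma$ be the set of cosets $zW_J$ with $(z\mathcal P,d\mathcal I)\in\overline{Z_\tau}$. Let $M$ be the number of distinct values of $\sz{zp}$ on $\Sigma$. We claim that
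\begin{equation}\label{count}
s+1\le M .
\end{equation}

Let $\Lambda$ be the fundamental weight fixed by $W_J$, and let $\eta$ be the torus-equivariant Chern class of the corresponding ample line bundle on $\mathcal G/\mathcal P$. The equivariant hypercohomology $B$ of $IC_\tau$ is a Soergel bimodule. Up to a shift it is an $\eta$-stable summand of $B_wB_{w^{-1}}$, on which $\eta$ acts as multiplication by $\Lambda$ in the middle. Let $\mathcal R$ be the multiplicity space of $B_d$ in $B$, that is, the quotient of $\Hom^\bullet(B_d,B)$ by the radical. The line bundle is ample relative to $\pi$. So the relative hard Lefschetz theorem \cite{BBD} gives $\eta^s\ne0$ on $\mathcal R$.

Let $\phi\in\Hom^\bullet(B_d,B)$ be homogeneous. By localization to the fixed points in the fiber over $d$, the morphism $\prod_{z\in\Sigma}(\eta-z\Lambda)\,\phi$ factors through a sum of shifts of $B_{d'}$ with $d'<d$.

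Now pass to the antispherical category, in which the $B_z$ with $z\notin\fW$ are set to zero. The roots of $W$ act on the left by zero there. Modulo these roots, the weight $z\Lambda$ depends only on $\sz{zp}$, by the formula for the action of $W_a$ on affine weights. We use the localization theorem of Libedinsky and Williamson \cite{LW}. After extension of scalars to the fraction field, each $B_z$ becomes a sum of pairwise orthogonal simple objects $K_{z'}$, with $z'\in\fW$ and $z'\le z$, and $K_z$ occurs if $z\in\fW$. Polynomials act on the right of $K_{z'}$ by scalars.

It follows that $\eta$ is diagonalizable on $B_wB_{w^{-1}}$, and hence on $B$. The restriction of $\phi$ to $K_d$ is killed by the product above. It is therefore killed by the product $F(\eta)$ of just $M$ factors, one for each value of $\sz{zp}$. So $F(\eta)\phi$ is not a split injection, and its image in $\mathcal R$ is zero. Since $F(\eta)$ acts on $\mathcal R$ as $\eta^M$, this proves \eqref{count}.

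\emph{The distances.} For $z\in\Sigma$ we have $zW_J\le yW_J$ and $d^{-1}zW_J\le y'W_J$. Hence
\begin{equation}\label{lens}
\sz{zp}\le\sz{x_1},\qquad\sz{zp-2m}\le\sz{x_2}.
\end{equation}
By \eqref{par}, the numbers $\sz{zp}^2$ lie in an interval of length $\ell(x_1)+\ell(x_2)$. They are congruent modulo $g_i$, so
\[
g_i(a-b)\le g_is\le\ell(x_1)+\ell(x_2).
\]
We take $x'$ to be the longer of $x_1$ and $x_2$.

Finally, suppose that $\ell(x)=0$. Then $b=a$, $x_1=x_2=x$ and $y=y'$. For $z\in\Sigma$, equality holds in \eqref{lens} and \eqref{par}. Since $y$ is shortest in $WyW_J$, \eqref{bruhat} gives $zW_J=d^{-1}zW_J=yW_J$. Thus $\sz{x-m}=\sz{p-m_A}$, and $d=yu'y^{-1}$ with $u'\in W_J$. The stratum of $(y,u',y)$ lies in $\overline{Z_\tau}$, so $u'\le u$.

Let $\bar d$ be the linear part of $d$. Since $d$ fixes $x$, we have
\begin{equation}\label{dbar}
x+\bar dx=2(x-m).
\end{equation}
On a factor orthogonal to $x-m$, this says that $\bar dx=-x$. On such a factor, $u'$ therefore lies in the longest coset $w_JW_K=W_Kw_J$. So does $u$, and $u=w_Kw_J$ there.
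\end{proof}

\section{Proof for the remaining orbits}

Now let $\orb$ be one of the orbits in Table \ref{tab}. We first reduce Theorem \ref{main} to a statement about vertices.

The affine Dynkin diagram is a tree. If node $r$ lies between nodes $i$ and $j$, then $p_i-p_r$ and $p_j-p_r$ lie in the spans of different factors of $\Phi_{p_r}$, so they are orthogonal. Thus squared distances between vertices add along the tree. In type $E$ the edge $ij$ contributes $1/k_ik_j$. In $F_4$ the edges, starting from $p_0$, contribute $\frac12,\frac16,\frac1{12},\frac14$, and in $G_2$ they contribute $\frac12,\frac16$.

The point $m_A$ lies in $\frac12Q$, it is not special by Proposition \ref{list}, and $\sz{m_A}^2\equiv\sz m^2$ modulo $\Z$. There are at most two non-special points of $\frac12Q$ in $\bar A$. One is the neighbor of $p_0$, of squared length $\frac12$, and the other has squared length $1$. So $m_A$ is the neighbor of $p_0$, except when $\sz m^2=\sz\gamma^2-t$ is an integer. By Table \ref{tab} this happens only in $E_7$, where $m_A=p_6$, and in $E_8$, where $m_A=p_1$.

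In each case we will choose a vertex $p_*$ with $\sz{p_*-m_A}^2=t$. Let $\delta_i=(p_i-m_A,\,p_*-m_A)$. This is the total contribution of the edges common to the paths from $m_A$ to $p_i$ and to $p_*$. We will prove two statements.
\begin{enumerate}
\item[(I)] If $x\in\reg$ and $x_A=p_i$, then $\ell(x)\ge2(t-\delta_i)$.
\item[(II)] At most one $x\in\reg$ has $x_A=p_*$ and $\ell(x)=0$.
\end{enumerate}
Since $\ell$ is affine on alcoves, (I) gives $\ell(x)\ge2t-2(x_A-m_A,\,p_*-m_A)$ for all $x\in\reg$. Equivalently,
\[
\sz x^2\ge\sz\gamma^2+\sz{x_A-p_*}^2 .
\]
Proposition \ref{upper} then shows that $\gamma\in\reg$ and $\gamma_A=p_*$, and (II) gives uniqueness. So (I) and (II) imply the theorem.

The orbits in the table with $t<\frac12$ are all non-special. For these, Theorem \ref{vertex} gives $b<a$ at a special vertex, and hence
\begin{equation}\label{special}
\ell(x)\ge1\qquad\text{if $t<\tfrac12$ and $x\in\reg$ is a special vertex.}
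\end{equation}

\subsection*{The orbits with $t\le3/10$}

Here $t=(r-2)/2r$ with $r\le5$. Suppose first that $m_A$ is adjacent to a special vertex. The diagram then has a chain with marks $1,2,\dots,r$ that starts at this vertex and continues through $m_A$. The vertex of mark $k\ge2$ is at squared distance $\frac12-\frac1k$ from $m_A$, and we let $p_*$ be the one of mark $r$. Otherwise we are in $E_8$ with $m_A=p_1$ and $r=3$. In this case we take the chain $p_1,p_3,p_4$, at squared distances $0,\frac18,\frac16$ from $m_A$, and put $p_*=p_4$.

\begin{lem}\label{local}
If $\lambda\in V$ and $J(\lambda)$ has associated variety $\bar\orb$, then $\sz\lambda\ge\sz\gamma$. Equality holds only for $\lambda\in W\gamma$.
\end{lem}

\begin{proof}
We recall the result of \cite{MMY}. To $\lambda$ one attaches the Richardson orbit of the centralizer of $\lambda$ inside the centralizer of $\exp2\pi i\lambda$ in $G$. Together with $\exp2\pi i\lambda$, this orbit determines a pair $(\orb^\vee,\bar C)$, consisting of a nilpotent orbit of $G$ and a conjugacy class in its canonical quotient. The Sommers dual \cite{S} of the pair is $\orb$. Suppose that the pair is special in the sense of Achar \cite{A}. Then the $\lambda$ that give this pair have a unique shortest $W$-orbit, which is the infinitesimal character $\tilde\gamma$ of the canonical quantization of a cover $\tilde\orb$ of $\orb$.

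Only three pairs of exceptional type are not special \cite[\S2.11]{MMY}. They are the nontrivial classes for $A_4+A_1$ in $E_7$ and $E_8$, and for $E_6(a_1)+A_1$ in $E_8$. Their duals have $a=13$, $13$ and $29$, and these values do not appear among our orbits with $t\le 3/10$. Our orbits also have $|A(\orb)|\le2$, so $\tilde\orb$ is a Galois cover. The invariants of the Galois group in the canonical quantization of $\C[\tilde\orb]$ form a quantization of $\C[\orb]$. Hence $\tilde\gamma$ is conjugate to the sum of a conjugate of $\gamma$ and a real vector orthogonal to it. Both assertions follow.
\end{proof}

\begin{lem}\label{chain}
Let $x\in\reg$, and suppose that $x_A$ is a non-special vertex of the chain and that $\ell(x)=0$. Then $x_A=p_*$ and $x=\gamma$.
\end{lem}

\begin{proof}
We have $\sz x^2=\sz m^2+\sz{x_A-m_A}^2\le\sz\gamma^2$. Let $\ee$ be as in Theorem \ref{vertex}, so that $\orb(\ee)=\orb$. If $x_A=m_A$, then $x=m$ and $\ee$ is the last cell at $x$. This contradicts Lemma \ref{local}.

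Otherwise, the node of $m_A$ lies in a factor $\Psi$ of $\Phi_x$ of type $A$. Since $\sz{x-m}=\sz{x_A-m_A}$, the vector $2(m-x)$ is conjugate under $W(\Psi)$ to the fundamental coweight of $\Psi$ at that node. So $\ee$ agrees with the last cell on all other factors.

On $\Psi$, the cell $\ee$ contains the longest element of a Young subgroup, say with blocks of sizes $r_1,r_2,\dots$. Since $\ee$ occurs at $x$, the coordinates of $x$ along $\Psi$ can be distributed into blocks of these sizes, with distinct entries in each block (Robinson--Schensted and Gale--Ryser). Let $\Psi'\subset\Psi$ be the corresponding subsystem, and let $\mathfrak z$ be its orthogonal complement in the span of $\Psi$.

For generic $\zeta\in\mathfrak z$, the system $\Phi_{x+\zeta}$ is obtained from $\Phi_x$ by replacing $\Psi$ with $\Psi'$, and $x+\zeta$ is regular on $\Psi'$. By transitivity of truncated induction, $J(x+\zeta)$ has associated variety $\bar\orb$. Lemma \ref{local} gives $\sz{x+\zeta}\ge\sz\gamma\ge\sz x$. It follows that $\sz x=\sz\gamma$, that $x_A=p_*$, and that $x\perp\mathfrak z$.

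Now $\Psi$ has type $A_{r-1}$. Let $c\in\Z/r$ be the class of the component of $x$ modulo its coroot lattice. By \eqref{dbar} we have $2c=\pm2$, or $2c=\pm1$ for the chain $p_1,p_3,p_4$. Since $3\le r\le5$, the class $c$ is a unit. The condition $x\perp\mathfrak z$ says that all blocks have the same mean, so $r_jc=0$ for every $j$. Therefore there is only one block, and $\mathfrak z=0$. Lemma \ref{local} now gives $x=\gamma$.
\end{proof}

This proves (II). In (I) there is nothing to show when $\delta_i=t$, so we need only consider the vertices of the chain before $p_*$. A special one is covered by \eqref{special}. At the others, Lemma \ref{chain} and \eqref{cong} give $\ell(x)\ge1/k_i$, and even $\ell(x)\ge1$ at $m_A$. The required bound is $2t<1$ at $m_A$. It is $\frac2k-\frac2r\le\frac1k$ at the vertex of mark $k\ge3$ in the first chain, and $\frac1{12}$ at $p_3$ in the second. This proves (I).

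\subsection*{The orbits with $t\ge3/8$}

Seven orbits remain. We use the largest values of $\af$ on the following Weyl groups, listed in decreasing order.
\begin{gather*}
A_3:\ 6,3;\qquad A_7:\ 28,21;\qquad A_8:\ 36,28,22;\qquad B_4:\ 16,9;\\
D_5:\ 20,13;\qquad D_6:\ 30,21;\qquad D_8:\ 56,43,42,34,31,30,29,28,24;\\
E_6:\ 36,25,20;\qquad E_7:\ 63,46,37,36,30,25,22.
\end{gather*}
Lemma \ref{dynkin} has the following consequences.
\begin{enumerate}
\item[(i)] On a factor $E_6$ or $E_7$, a cell with $\af\ge25$ occurs only at squared length at least $42$. Equality holds only at half the Dynkin element of $E_6(a_1)$, which lies in the coroot lattice. A cell with $\af\ge36$ requires squared length at least $78$.
\item[(ii)] If $\Phi_x=D_5+A_3$ and $\sz x^2=169/4$, then no cell with $\af\ge23$ occurs at $x$.
\end{enumerate}
To see (ii), note that the $D_5$ component would be regular, and hence of squared length $30$, $39$ or $165/4$. The $A_3$ component would have squared length $49/4$, $13/4$ or $1$. But its squared length is at least $2$, and is congruent to $0$ or $\frac34$ modulo $\Z$.

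We take $p_*=p_0$ for $\tilde A_1$ in $F_4$ and for $A_2+A_1$ in $E_7$, and $p_*=p_2$ for $4A_1$ in $E_7$. For these three orbits it suffices in (I) to show that $\ell\ge1$ at the vertices other than $p_*$. We apply Theorem \ref{vertex}.

In $F_4$ we have $a=13$. At $p_1,\dots,p_4$ we have $b\le10,6,7,9$ and $g_i=1,\frac23,1,2$, which is enough.

In $E_7$ we have $a=25$ or $28$, and $\frac12g_i=1/k_i$. We find $b\le22$ at $p_1,p_6$, and $b\le18$ at $p_3,p_5$, and $b\le13$ at $p_4$. If $a=28$, then $b\le25$ at $p_0,p_7$. If $a=25$, then $b\le21$ at $p_2$, and at $p_7$ the value of $\ell$ is an odd integer by \eqref{cong}. So (I) holds.

For the four orbits in $E_8$, the next table shows $p_*$ and the bounds $2(t-\delta_i)$ required by (I). We have $m_A=p_8$ for the first three and $m_A=p_1$ for the last.
\[
\small
\begin{array}{l|ccccccccc}
&p_0&p_8&p_7&p_6&p_5&p_4&p_2&p_3&p_1\\
\Phi_{p_i}&E_8&E_7A_1&E_6A_2&D_5A_3&A_4A_4&A_5A_2A_1&A_8&A_7A_1&D_8\\
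k_i&1&2&3&4&5&6&3&4&2\\ \hline
2A_2+2A_1&7/9&7/9&4/9&5/18&8/45&1/9&*&1/9&1/9\\
D_4+A_1&3/4&3/4&5/12&1/4&3/20&1/12&1/12&*&0\\
D_5(a_1)&*&1&1&1&1&1&1&1&1\\
A_4+A_1&0&*&1/3&1/2&3/5&2/3&2/3&3/4&1
\end{array}
\]
Theorem \ref{vertex} gives $\ell(x)\ge(a-b)/k_i$, where $b\le a$ is a value of $\af$ on $W_J$. Together with \eqref{special}, this yields the required bound except in the following cases.

\emph{$2A_2+2A_1$, with $a=36$ and $\sz m^2=137/2$.} The exceptions are $b=36$ at $p_8$ and $p_7$. There $\sz x^2\ge78$ by (i), so $\ell(x)>1$.

\emph{$D_4+A_1$, with $a=28$ and $\sz m^2=99/2$.} The exceptions are $b=28$ at $p_2$ and $p_7$. At $p_2$ we have $\ell\equiv\frac13$ modulo $\frac23$ by \eqref{cong}, which suffices. At $p_7$, the cell $\ee$ has $\af$-values $25$ and $3$ on the two factors, and $\orb(\ee)=\orb$. Let $\lambda$ be half the Dynkin element of $E_6(a_1)$ on $E_6$, and $\rho+\varpi_1$ on $A_2$. Then $\Phi_\lambda=E_6+A_2$, and $\ee$ is the last cell at $\lambda$. Since $\sz\lambda^2=140/3<\sz m^2$, this contradicts Propositions \ref{lower} and \ref{upper}.

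\emph{$D_5(a_1)$, with $a=25$ and $\sz m^2=83/2$.} By \eqref{cong}, $\ell\equiv1$ modulo $2/k_i$ for $i\ne0$. So a failure of (I) means that $\ell(x)\le1-2/k_i$, and then $27-k_i\le b\le25$. The list of values of $\af$ leaves only $p_8$, $p_7$ and $p_6$. At $p_8$ we would have $\sz{x'}^2\le83/2$, contrary to (i). At $p_7$ we would have $\sz{x'}^2\le42$, so $x'\in Q$ by (i); but $x'\in W_ap_7$. At $p_6$ we would have $b=23$ and $\ell(x')=\frac12$. Then $\sz{x'}^2=169/4$, contrary to (ii).

\emph{$A_4+A_1$, with $a=26$ and $\sz m^2=42$.} The exceptions are $b=26$ at $p_7$ and $p_6$. At $p_7$ we have $\ell\equiv\frac13$ modulo $\frac23$. At $p_6$ we have $\ell\in\frac12\Z$, and $\ell(x)=0$ would give $\sz x^2=169/4$, contrary to (ii).

This proves (I). For (II), let $x_A=p_*$ and $\ell(x)=0$. Then $\sz x=\sz\gamma$, and a cell with orbit $\orb$ and $\af$-value $a$ occurs at $x$. When $t=\frac12$, there is only one such cell in $W_J$, and equality holds in Lemma \ref{dynkin}. This determines $x$.

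When $t=\frac38$ or $\frac7{18}$, the point $x$ is regular on the factor $A_{r-1}$ of $\Phi_x$, where $r=8$ or $9$. The only regular dominant weights of this factor with length at most $\sz\gamma$ are $\rho$, $\rho+\varpi_1$ and $\rho+\varpi_{r-1}$. The first is impossible, since $\sz\gamma^2\notin\frac12\Z$. The other two have length $\sz\gamma$, and they are conjugate under $W$ because $-1\in W$. So $x$ is again determined. This completes the proof of Theorem \ref{main}.

\section{Relation to representation theory}

The theorem characterizes the unipotent ideal of $\orb$ without reference to quantization.

\begin{cor}
Suppose that $G$ is of exceptional type, or that $\orb$ is balanced. Among the primitive ideals of $U(\Lg)$ with associated variety $\bar\orb$ and real infinitesimal character, exactly one has an infinitesimal character of minimal length. It is the completely prime maximal ideal $J(\gamma_\orb)$.
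\end{cor}

\begin{proof}
Let $I$ be such an ideal, with infinitesimal character $\lambda$. Proposition \ref{upper} and Theorem \ref{main} give $\sz\lambda\ge\sz\gamma$, with equality only if $\lambda\in W\gamma$. In that case $I\subset J(\gamma)$. Since the two ideals have the same associated variety, they are equal.
\end{proof}

For the minimal orbit of an exceptional algebra, $J(\gamma_\orb)$ is the Joseph ideal, as predicted in \cite[\S5]{GS}.

Dynkin elements grow in length along the closure order \cite[\S3]{GS}. One might expect the shortest points of the cells to be monotone too, in the opposite direction. They are not.

\begin{exam}
In $E_8$, the orbits $E_6+A_1$ and $E_8(b_6)$ are induced from the Levi subalgebra of type $E_6+A_1$. In both cases the inducing orbit is $2A_2+A_1$ on the first factor; on the second it is regular for $E_6+A_1$ and zero for $E_8(b_6)$. So $E_8(b_6)$ lies in the closure of $E_6+A_1$. The orbit $E_8(b_6)$ is even, with Jacobson--Morozov Levi subalgebra of type $A_3+A_2+A_1$. Its shortest point therefore has squared length $15/2$, while that of $E_6+A_1$ has squared length $26/3$. In particular, $\bar\orb$ cannot be replaced by a subvariety of $\bar\orb$ in the corollary.
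\end{exam}

For an unbalanced orbit of classical type, Propositions \ref{lower} and \ref{upper} still place the minimal length of $\reg$ between $\sz m$ and $\sz\gamma$, and Theorem \ref{vertex} still applies. It would be good to have an argument that closes this gap without using the classification.

\end{document}
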